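\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{introremark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\m}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Fl}{\mathscr F\!\ell}
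\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Igs}{\mathrm{Igs}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\hs}{\mathrm h}
\newcommand{\Det}{D_{\textup{\'et}}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Torsion-vanishing via Whittaker coinvariants]{Torsion-vanishing for Siegel modular varieties via Whittaker coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Caraiani--Shin that, for every prime $\ell$, generic systems of mod $\ell$ Hecke eigenvalues do not occur below the middle degree in the cohomology of Siegel modular varieties. The main step is to show that in these degrees the cohomology at infinite level at $p\neq\ell$ has no Whittaker functional. It embeds into the cohomology of a Schubert divisor in the Hodge--Tate flag variety, where the Whittaker coinvariants vanish cell by cell. Granting the existence of the relevant Galois representations, the proof uses no Igusa varieties, no trace formula and no local Langlands correspondence.
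\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The work of Caraiani--Scholze on unitary groups \cite{CS17,CS24} led to the following \emph{torsion-vanishing} principle, which has since been proved in many more cases \cite{Kos,HL,YZ,CSh}:
\begin{itemize}
\item after localization at a generic maximal ideal of the Hecke algebra, the mod $\ell$ cohomology of a Shimura variety vanishes in degrees less than its complex dimension.
\end{itemize}
For Siegel modular varieties and arbitrary $\ell$, this is the main theorem of Caraiani--Shin \cite{CSh}. The purpose of this paper is to prove their theorem more simply.

Let $n\geq2$, let $G=\GSp_{2n}/\Q$, and let $K\subset G(\A_f)$ be a neat compact open subgroup. The complex Siegel modular variety $\Sh_K$ has dimension $d=n(n+1)/2$. Let $\ell$ be any prime, and let $\m$ be a maximal ideal of the spherical Hecke algebra $\TT^S$ in the support of $H^*(\Sh_K,\F_\ell)$ or $H^*_c(\Sh_K,\F_\ell)$. As in \cite{CSh}, the theorem is stated in terms of the continuous semisimple representation
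\[
\bar\rho_\m:\Gal(\overline\Q/\Q)\to\SO_{2n+1}(\overline\F_\ell)
\]
whose Frobenius classes outside $S$ match the Satake parameters of $\m$. One calls $\bar\rho_\m$ \emph{of generic ps type} at $p\neq\ell$ if the semisimplification of its restriction to $\Gal(\overline\Q_p/\Q_p)$ takes values in a maximal torus, and no root carries it to the mod $\ell$ cyclotomic character.

\begin{theorem}[Caraiani--Shin]\label{thm:main}
Suppose that $\bar\rho_\m$ is unramified and of generic ps type at some prime $p\neq\ell$. Then
\begin{enumerate}
\item $H^i(\Sh_K,\F_\ell)_\m=0$ for $i<d$;
\item $H^i_c(\Sh_K,\F_\ell)_\m=0$ for $i>d$.
\end{enumerate}
If moreover $\bar\rho_\m$ is $\SO_{2n+1}$-irreducible, then both groups vanish for all $i\neq d$.
\end{theorem}

\begin{introremark}
Hamann--Lee \cite{HL} treated the case $n=2$. Like Koshikawa's proof for unitary groups \cite{Kos}, their argument compares the parameters of Fargues--Scholze with a classical local Langlands correspondence. Yang--Zhu \cite{YZ} treated all $n$ when $\ell>2n$, using the unipotent categorical local Langlands correspondence. Their theorem also covers Shimura varieties of abelian type and localizes at a single prime; we do not address these generalizations. The proof in \cite{CSh} goes through compactified Igusa varieties and their boundary cohomology, congruences to supercuspidal types, the stable trace formula for Igusa varieties, and the endoscopic results of Arthur and Xu.

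None of these tools is used below. Galois representations enter only in \S\ref{ss:galois}. For (1) and (2) only their Frobenius eigenvalues matter, so the $\GL_{2n+1}$-valued representation supplied by \cite{Sch15} would serve equally well.
\end{introremark}

We deduce Theorem \ref{thm:main} from a statement with no genericity hypothesis. Let $U$ be the unipotent radical of a Borel subgroup of $G$, and let $\psi$ be the generic character of $U(\Q_p)$ defined in \S\ref{ss:local}.

\begin{theorem}\label{thm:whittaker}
Let $p\neq\ell$, and let $K^p\subset G(\A_f^p)$ be an open subgroup of a principal congruence subgroup of level $N\geq3$, with $p\nmid N$. For $i<d$, the $(U(\Q_p),\psi)$-coinvariants of $\varinjlim_{K_p}H^i(\Sh_{K^pK_p},\overline\F_\ell)$ are zero.
\end{theorem}

The earlier proofs rest on the Newton stratification. We use the Bruhat stratification of the Hodge--Tate flag variety $\Fl$ instead. The group in Theorem \ref{thm:whittaker} is the cohomology of a complex $\cF$ on $\Fl$, and there are three steps.
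\begin{enumerate}
\item The open Bruhat cell is exhausted by balls with affinoid preimage in the minimal compactification. By Artin vanishing, $H^i(\Fl,\cF)$ injects into $H^i(Z,\cF)$ for $i<d$, where $Z$ is the union of the other cells.
\item The complex $\cF$ is pulled back from the stack of $G$-bundles on the Fargues--Fontaine curve. For any such complex, the cells in $Z$ have no Whittaker coinvariants. This comes down to the acyclicity of the open unit disc.
\item By the Casselman--Shalika formula, the spherical vectors of a representation without Whittaker coinvariants are killed by the Hecke operator $\Delta_p$ with Satake transform $\prod_\alpha(1-p^{-1}[\alpha^\vee])$. Genericity at $p$ says that the eigenvalue of $\Delta_p$ is non-zero.
\end{enumerate}
Only two facts about the $p$-adic geometry of $\Sh_K$ are needed: Scholze's theorem on the Hodge--Tate period map, and the Cartesian square defining the Igusa stack of Zhang and Kim. Both are also inputs to \cite{CSh}.

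\subsection*{Acknowledgments}
Combining the Hodge--Tate period map with Artin vanishing is an idea of Caraiani--Scholze \cite{CS17}. Boxer--Pilloni \cite{BP} used the Bruhat stratification of $\Fl$ to study coherent cohomology. Step (2) transposes to the Fargues--Fontaine curve the vanishing for non-dominant coweights in the geometric Casselman--Shalika formula \cite{FGV,NP,ILZ}. Theorem \ref{thm:whittaker} is analogous to the exactness of Whittaker coefficients in geometric Langlands \cite{FR,NaT}. The computation over $\C$ in \S\ref{ss:ps} is a known formula for the Whittaker integral of a spherical matrix coefficient; see Lapid--Mao \cite[\S2]{LM}. For unitary groups, A'Campo--Hevesi--Thorne--Whitmore \cite{AHTW} showed by Koshikawa's method that an explicit integer multiple of the analogue of $\Delta_p$ is nilpotent below the middle degree.

\section{Notation}

Put $\Lambda=\overline\F_\ell$. Let $V$ be the symplectic space with basis $e_1,\dots,e_{2n}$ in which $\langle e_j,e_{2n+1-j}\rangle=1$ for $j\leq n$ and $\langle e_j,e_k\rangle=0$ for $j+k\neq2n+1$. Then $G=\GSp(V)$. Let $V_j$ be the span of $e_1,\dots,e_j$, and let $B=TU$ be the upper triangular Borel subgroup. Write $\Phi$ for the set of roots, of which $n^2$ are positive. The simple root subgroups $x_1,\dots,x_n:\mathbb G_a\to U$ are normalized so that, for $j\leq n$, the $(j,j+1)$ entry of $x_k(a)$ is $a$ if $j=k$ and $0$ otherwise.

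\subsection{Over a local field}\label{ss:local}

Let $p\neq\ell$ be a prime. Put $R=\Z[1/p,\mu_{p^\infty}]\subset\C$. Fix a ring homomorphism $R\to\Lambda$ and an injective character $\psi_0:\Q_p/\Z_p\to R^\times$; it remains injective in $\Lambda^\times$. Define
\[
\psi(u)=\psi_0(u_{1,2}+\dots+u_{n,n+1}),\qquad u\in U(\Q_p).
\]
Let $t=\diag(1,p,\dots,p^{2n-1})\in T(\Q_p)$. The pro-$p$ groups $U_m=t^mU(\Z_p)t^{-m}$ increase with $m$ and exhaust $U(\Q_p)$. Normalize the Haar measure by $\vol(U_0)=1$. The idempotent
\[
\av_m v=\vol(U_m)^{-1}\int_{U_m}\psi(u)^{-1}uv\,du
\]
acts on every smooth $R[U(\Q_p)]$-module $\Pi$. Let $\Pi_\psi$ be the largest quotient of $\Pi$ on which $U(\Q_p)$ acts by $\psi$. The kernel of $\Pi\to\Pi_\psi$ is $\bigcup_m\ker(\av_m)$, and the functor $\Pi\mapsto\Pi_\psi$ is exact.

Put $K_p^\hs=G(\Z_p)$, and let $\cH_p$ be its Hecke algebra over $\Z[1/p]$. The Satake transform identifies $\cH_p[p^{1/2}]$ with the Weyl invariants in $\Z[p^{\pm1/2}][X_*(T)]$; see \cite{Gro}. Let $\Delta_p$ be the element with transform
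\[
\prod_{\alpha\in\Phi}\bigl(1-p^{-1}[\alpha^\vee]\bigr).
\]
It lies in $\cH_p$, because the half-sum of the positive roots is integral on the coroot lattice. It is fixed by the involution induced by $g\mapsto g^{-1}$, because $\Phi=-\Phi$.

Fix an isomorphism $\C\cong\C_p$. All adic spaces and v-stacks are taken over $*=\operatorname{Spd}\C_p$, and we identify an adic space with its diamond. We use the categories $\Det$ and the six functors of \cite{Sch17}. For a locally pro-$p$ group $H$, the category $\Det([*/H],\Lambda)$ is the derived category of smooth $\Lambda$-representations of $H$ \cite[Theorem V.1.1]{FS}, and likewise over $\F_\ell$.

\subsection{Over the rational numbers}

The finite set $S$ contains $\ell$, and $K=K_S\prod_{q\notin S}K_q^\hs$. Let $\TT^S=\bigotimes_{q\notin S}(\cH_q\otimes\Z_\ell)$, and fix an embedding $\TT^S/\m\hookrightarrow\Lambda$. For $q\notin S$, let $c_q(\m)$ be the Satake parameter at $q$ of the restriction of $\m$ to $\Sp_{2n}$, taken in the diagonal torus of $\SO_{2n+1}(\Lambda)$. By definition, $\bar\rho_\m$ is unramified at $q$ and the semisimple part of $\bar\rho_\m(\Frob_q)$ is conjugate to $c_q(\m)$. The coroots of $G$ are the roots of $\SO_{2n+1}$, and
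\begin{equation}\label{eq:Delta}
\Delta_q\bmod\m=\prod_{\alpha\in\Phi}\bigl(1-q^{-1}\alpha^\vee(c_q(\m))\bigr).
\end{equation}
We abbreviate $\varinjlim_{K_p}H^i(\Sh_{K^pK_p},-)$ to $H^i(\Sh_{K^p},-)$.

\section{Siegel Shimura varieties}

This section contains the global part of the argument. It reduces both theorems to two local propositions, which are proved in \S\ref{s:spherical} and \S\ref{s:cells}.

\subsection{The period map and the Igusa stack}\label{ss:igusa}

Fix $p$ and $K^p$ as in Theorem \ref{thm:whittaker}. Let $\cS_{K_p}\subset\cS^*_{K_p}$ be the adic spaces attached to $\Sh_{K^pK_p}$ and to its minimal compactification. Let $\Fl$ be the adic space of Lagrangian subspaces $L$ of $V$. The open cell
\[
\Omega=\{L: L\cap V_n=0\}
\]
is the affine space of symmetric $n\times n$ matrices. Let $\Omega_0\subset\Omega$ be the closed unit ball, and let $Z=\Fl\setminus\Omega$. The element $g=\diag(p^{-1}I_n,I_n)\in G(\Q_p)$ acts on $\Omega$ as multiplication by $p^{-1}$, so the balls $g^m\Omega_0$ exhaust $\Omega$.

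\begin{thm}[{Scholze \cite[Theorems III.1.2 and III.3.18]{Sch15}}]\label{thm:HT}
There is a perfectoid space $\cS^*\sim\varprojlim_{K_p}\cS^*_{K_p}$, on which the Hodge--Tate filtration defines a $G(\Q_p)$-equivariant map $\pi_\HT:\cS^*\to\Fl$. For all sufficiently small $K_p$, the subset $\pi_\HT^{-1}(\Omega_0)$ is the preimage of an affinoid open subset of $\cS^*_{K_p}$.
\end{thm}

For a perfectoid space $Y$ over $\C_p$, let $X_Y$ be the Fargues--Fontaine curve of its tilt. Let $\iota:Y\hookrightarrow X_Y$ be the canonical Cartier divisor, and let $\cO(1)\supset\cO$ be the associated line bundle. We fix a trivialization of $\iota^*\cO(1)$ over $\C_p$.

The stack $\Bun_G$ classifies vector bundles of rank $2n$ on $X_Y$ with a perfect alternating pairing valued in a line bundle. For $L\in\Fl(Y)$, let $\cE_L\subset V\otimes\cO(1)$ be the subsheaf of sections whose restriction along $\iota$ lies in $L$. It is a vector bundle with a perfect pairing valued in $\cO(1)$. The rule $L\mapsto\cE_L$ is the Beauville--Laszlo map
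\[
\beta:[\Fl/G(\Q_p)]\to\Bun_G .
\]
We also write $\beta$ for its composites with maps to $[\Fl/G(\Q_p)]$.

\begin{thm}[{Zhang \cite[Theorem 1.3]{Zha}, Kim \cite[Theorem D]{Kim}}]\label{thm:Igs}
There is a small v-stack $\Igs$ with Cartesian squares
\[
\xymatrix{\cS_{K_p}\ar[r]^-{\pi_{K_p}}\ar[d]&[\Fl/K_p]\ar[d]^{\beta}\\ \Igs\ar[r]^-{\bar\pi}&\Bun_G}
\]
in which $\pi_{K_p}$ is induced by $\pi_\HT$. The squares are compatible with change of $K_p$ and with the action of $G(\Q_p)$, which is trivial on the bottom row.
\end{thm}

Zhang treats the good reduction locus and the minimal compactification; the statement for the whole open Shimura variety is Kim's. Put $\cF=\beta^*R\bar\pi_*\F_\ell$. It is a $G(\Q_p)$-equivariant complex on $\Fl$, concentrated in non-negative degrees.

\begin{lemma}\label{lem:sections}
For quasi-compact open subsets $\cN\subset\Fl$, there are isomorphisms
\[
H^i(\cN,\cF)\cong\varinjlim_{K_p}H^i\bigl(\pi_{K_p}^{-1}([\cN/K_p]),\F_\ell\bigr),
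\]
compatible with restriction and with $G(\Q_p)$. Here $K_p$ runs over the open pro-$p$ subgroups stabilizing $\cN$. In particular, $H^i(\Fl,\cF)\cong H^i(\Sh_{K^p},\F_\ell)$.
\end{lemma}

\begin{proof}
The fibre of $[\Fl/G(\Q_p)]\to\Bun_G$ over $\cE\in\Bun_G(Y)$ classifies the Lagrangians in $\iota^*\cE$ whose preimage in $\cE$ is a trivial $G$-bundle at all geometric points. This is an open subspace of a Lagrangian Grassmannian over $Y$, by \cite[Theorem III.2.4]{FS}. Since $G(\Q_p)/K_p$ is discrete, the map $[\cN/K_p]\to\Bun_G$ is therefore separated, representable in locally spatial diamonds, and cohomologically smooth. Smooth base change \cite[Proposition 23.16]{Sch17} in Theorem \ref{thm:Igs} gives
\[
H^i([\cN/K_p],\cF)\cong H^i\bigl(\pi_{K_p}^{-1}([\cN/K_p]),\F_\ell\bigr).
\]
The map $[\cN/K_p]\to[*/K_p]$ is qcqs, so its pushforward commutes with base change \cite[Proposition 17.6]{Sch17}. Hence $H^i(\cN,\cF)$ is a smooth representation of $K_p$, and the left side is its space of invariants. Now pass to the colimit. The last assertion follows from the comparison theorem \cite[Theorem 3.8.1]{Hub}.
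\end{proof}

\subsection{A weak Lefschetz theorem}

We use Artin vanishing in the following form: an affinoid rigid space $\cV$ over $\C_p$ has $H^b(\cV,\F_\ell)=0$ for $b>\dim\cV$. See \cite[Theorem 7.3]{BM} with \cite[Corollary 3.2.2]{Hub}, and also \cite{Han}.

\begin{prop}\label{prop:lefschetz}
The restriction map $H^i(\Fl,\cF)\to H^i(Z,\cF)$ is injective for $i<d$.
\end{prop}

\begin{proof}
Let $x$ be in the kernel. The subspace $Z$ is the limit of its quasi-compact open neighbourhoods, so $x$ vanishes on one of them, say $\cN$, by \cite[Proposition 14.9]{Sch17}. As $\Fl$ is quasi-compact, $\Fl=g^m\Omega_0\cup\cN$ for some $m$. By Theorem \ref{thm:HT} and Lemma \ref{lem:sections}, the following hold for small enough $K_p$.
\begin{itemize}
\item The preimages of $g^m\Omega_0$ and $\cN$ in $\cS^*$ come from open subsets $\cV$ and $\cW$ which cover $\cS^*_{K_p}$, and $\cV$ is affinoid.
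\item The class $x$ comes from a class $x'\in H^i(\cS_{K_p},\F_\ell)$ which vanishes on $\cW\cap\cS_{K_p}$.
\end{itemize}
Let $j:\cS_{K_p}\hookrightarrow\cS^*_{K_p}$ be the inclusion. View $x'$ as a class in $H^i(\cS^*_{K_p},Rj_*\F_\ell)$ which vanishes on $\cW$.

The boundary $\cV\setminus\cS_{K_p}$ is affinoid of dimension less than $d$. Artin vanishing for it and for $\cV$ gives $H^b(\cV,j_!\F_\ell)=0$ for $b>d$. So every $y\in H^{2d-i}(\cS^*_{K_p},j_!\F_\ell)$ vanishes on $\cV$. Then $x'$ and $y$ lift to classes with supports in the complements of $\cW$ and $\cV$. These complements are disjoint, and hence
\[
x'\cup y=0\quad\text{in}\quad H^{2d}(\cS^*_{K_p},j_!\F_\ell).
\]
By \cite[Theorems 3.7.2 and 3.8.1]{Hub}, this cup product is the Poincar\'e pairing between $H^i$ and $H^{2d-i}_c$ of the smooth variety $\Sh_{K^pK_p}$. That pairing is perfect, so $x'=0$.
\end{proof}

\subsection{Genericity and irreducibility for mod $\ell$ Galois representations}\label{ss:galois}

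The next two lemmas are standard translations of the hypotheses of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:chebotarev}
If $\bar\rho_\m$ is unramified and of generic ps type at some $p\neq\ell$, then $\Delta_q\notin\m$ for infinitely many primes $q\notin S$.
\end{lemma}

\begin{proof}
Let $s$ be a diagonal element conjugate to the semisimple part of $\bar\rho_\m(\Frob_p)$. The hypothesis says that $\alpha^\vee(s)\neq p$ in $\Lambda$ for all $\alpha\in\Phi$. Apply the Chebotarev density theorem to the product of $\bar\rho_\m$ with the mod $\ell$ cyclotomic character. It gives infinitely many $q\notin S$ such that $q\equiv p\pmod\ell$ and $c_q(\m)$ is conjugate to $s$. For these $q$, the product \eqref{eq:Delta} is non-zero.
\end{proof}

The second lemma serves only for the last sentence of Theorem \ref{thm:main}. It uses the following results of Scholze. A system of Hecke eigenvalues in the mod $\ell$ cohomology, with or without compact support, of a locally symmetric space for $\GL_r/\Q$ has an associated $r$-dimensional Galois representation. Its Frobenius eigenvalues at almost all $q$ are the Satake parameters multiplied by $q^{(r-1)/2}$ \cite[Corollary V.4.3]{Sch15}. For $\GSp_{2r}/\Q$ there is likewise a $(2r+1)$-dimensional representation, whose Frobenius eigenvalues are those of the Satake parameters in $\SO_{2r+1}$ \cite[Theorem IV.3.1 and \S V.1]{Sch15}.

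\begin{lemma}\label{lem:boundary}
If $\bar\rho_\m$ is $\SO_{2n+1}$-irreducible, then $H^i_c(\Sh_K,\F_\ell)_\m\to H^i(\Sh_K,\F_\ell)_\m$ is an isomorphism for all $i$.
\end{lemma}

\begin{proof}
Let $(E,Q)$ be the quadratic space on which $\bar\rho_\m$ acts. By hypothesis, no non-zero stable subspace of $E$ is totally singular. We first show that the Jordan--H\"older factors of $E$ are self-dual and pairwise non-isomorphic.

Let $E'$ be the quotient of $E$ by the radical of the bilinear form. This radical is zero if $\ell$ is odd, and is a line with trivial action if $\ell=2$. No non-zero stable subspace of $E'$ is totally isotropic: otherwise the zeros of $Q$ in its preimage would form a non-zero, stable, totally singular subspace of $E$. Hence $E'$ is an orthogonal sum of non-degenerate irreducible subspaces, and these are self-dual. No two are isomorphic, since by Schur's lemma the graph of a suitably scaled isomorphism would be totally isotropic. When $\ell=2$ they have even dimension, so none is isomorphic to the radical. This proves the claim.

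If the lemma fails, then $\m$ occurs in the cohomology of the Borel--Serre boundary, hence in the compactly supported cohomology of one of its strata. Such a stratum is a finite union of nilmanifold bundles over locally symmetric spaces of a proper Levi subgroup
\[
M=\GL_{r_1}\times\dots\times\GL_{r_k}\times\GSp_{2r_0},\qquad k\geq1 .
\]
By Hochschild--Serre we may pass to infinite level at $\ell$, where the fibres become $\F_\ell$-acyclic. It follows that $\m$ is the pullback, under the unnormalized Satake transform, of a system of eigenvalues occurring for $M$; compare \cite[\S\S3--4]{NT} and \cite[\S V.2]{Sch15}. The K\"unneth formula, the results just recalled, and the Brauer--Nesbitt theorem give
\[
E^{\mathrm{ss}}\cong\sigma\oplus\tau\oplus\sigma^\vee .
\]
Here $\tau$ is attached to the factor $\GSp_{2r_0}$ (and is the trivial character if $r_0=0$), and $\sigma\neq0$ is a sum of Tate twists of the representations attached to the general linear factors. An irreducible constituent of $\sigma$ is self-dual by the claim, so it occurs twice in $E^{\mathrm{ss}}$. This contradicts the claim.
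\end{proof}

\subsection{The main theorems}

Here are the two local statements. Neither involves the Shimura variety.

\begin{prop}\label{prop:spherical}
Let $\Pi$ be a smooth $\Lambda$-representation of $G(\Q_p)$ with $\Pi_\psi=0$. Then $\Delta_p$ annihilates $\Pi^{K_p^\hs}$.
\end{prop}

\begin{prop}\label{prop:divisor}
For every $A\in\Det(\Bun_G,\Lambda)$ and every $i$, we have $H^i(Z,\beta^*A)_\psi=0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:whittaker}]
Let $A=R\bar\pi_*\F_\ell\otimes\Lambda$ and $i<d$. Cohomology of the qcqs space $Z$ commutes with extension of scalars. So Lemma \ref{lem:sections} and Proposition \ref{prop:lefschetz} give a $U(\Q_p)$-equivariant injection $H^i(\Sh_{K^p},\Lambda)\hookrightarrow H^i(Z,\beta^*A)$. Apply the exact functor $(-)_\psi$ and Proposition \ref{prop:divisor}.
\end{proof}

Taking $K_p^\hs$-invariants need not be exact in characteristic $\ell$. To return to finite level we therefore use one auxiliary prime for each degree.

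\begin{thm}\label{thm:nilpotent}
Let $0\leq i<d$, and let $p_0,\dots,p_i$ be distinct primes different from $\ell$. Let $K$ be a neat level which is the product of $\prod_jK_{p_j}^\hs$ with a level away from these primes. Then $\Delta_{p_0}\cdots\Delta_{p_i}$ acts nilpotently on $H^i(\Sh_K,\F_\ell)$ and on $H_c^{2d-i}(\Sh_K,\F_\ell)$.
\end{thm}

\begin{proof}
Each $\Delta_{p_j}$ is its own adjoint under Poincar\'e duality, so it suffices to treat $H^i(\Sh_K,\Lambda)$. We use induction on $i$, for all $K$ at once. Put $p=p_i$ and $D=\Delta_{p_0}\cdots\Delta_{p_{i-1}}$, with $D=1$ if $i=0$.

Write $K=K^pK_p^\hs$, and choose $N\geq3$ prime to $p_0\cdots p_i$. Choose an open normal subgroup $K_1^p\subset K^p$ which lies in the principal congruence subgroup of level $N$ and is unchanged at $p_0,\dots,p_{i-1}$. The pullback
\[
H^i(\Sh_K,\Lambda)\to H^i(\Sh_{K_1^p},\Lambda)^{K_p^\hs}
\]
commutes with $\Delta_p$. Its target is killed by $\Delta_p$, by Theorem \ref{thm:whittaker} and Proposition \ref{prop:spherical}. Its source is finite-dimensional. Hence there is an open normal subgroup $K_1=K_1^pK_{1,p}$ of $K$ with
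\[
\Delta_pH^i(\Sh_K,\Lambda)\subset\ker\bigl(H^i(\Sh_K,\Lambda)\to H^i(\Sh_{K_1},\Lambda)\bigr).
\]
The operator $D$ acts on the Hochschild--Serre spectral sequence of $\Sh_{K_1}\to\Sh_K$. This spectral sequence filters the kernel by subquotients of the groups $H^{i-b}(K/K_1,H^b(\Sh_{K_1},\Lambda))$ with $0\leq b<i$. By induction, $D$ is nilpotent on each of them. Thus $D^r\Delta_p$ kills $H^i(\Sh_K,\Lambda)$ for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:chebotarev}, there are distinct primes $p_0,\dots,p_{d-1}\notin S$ with $\Delta_{p_0}\cdots\Delta_{p_{d-1}}\notin\m$. On the groups in (1) and (2) this operator is invertible, and by Theorem \ref{thm:nilpotent} it is also nilpotent. So these groups vanish. The final assertion follows from (1), (2) and Lemma \ref{lem:boundary}.
\end{proof}

\section{Spherical vectors and Whittaker coinvariants}\label{s:spherical}

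We prove Proposition \ref{prop:spherical} by means of an identity over $R$, which can be checked over $\C$. In this section $G$, $B$, $T$, $U$ stand for their groups of $\Q_p$-points, and $K=K_p^\hs$.

\subsection{An integral Hecke operator}

Let $I\supset I_1$ be the preimages in $K$ of $B(\F_p)\supset U(\F_p)$. Let $\av_{I_1}$ denote averaging over the pro-$p$ group $I_1$. Fix a set of representatives for $K/I$.

\begin{lemma}\label{lem:theta}
For each $m\geq1$ there is an element $\theta_m\in\cH_p\otimes R$ such that
\[
\theta_mv=\sum_{k\in K/I}k\av_{I_1}\av_mv
\]
for every smooth $R[G]$-module $\Pi$ and every $v\in\Pi^K$.
\end{lemma}

\begin{proof}
It suffices to treat the universal case, where $\Pi=R[G/K]$ and $v$ is the trivial coset. We have $G=ITK$ and $I=I_1T(\Z_p)$, so $I$ and $I_1$ have the same orbits on $G/K$. Hence $\av_{I_1}\av_mv$ is fixed by $I$. The sum therefore lies in $\Pi^K=(\cH_p\otimes R)v$.
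\end{proof}

\subsection{Principal series}\label{ss:ps}

Let $\chi:T\to\C^\times$ be a unitary unramified character. Let $\phi$ be the function in the normalized induction of $\chi$ from $B$ to $G$ with $\phi|_K=1$. Choose representatives of the Weyl group in $K$, and let $w_0$ be the longest element. The Casselman--Shalika formula \cite[\S2 and Theorem 5.4]{CaS}, evaluated at the identity, states that
\begin{equation}\label{eq:CS}
\lim_{m\to\infty}\int_{U_m}\phi(w_0u)\psi(u)^{-1}du=c(\chi):=\prod_{\alpha>0}\bigl(1-p^{-1}\chi(\alpha^\vee(p))\bigr).
\end{equation}

\begin{lemma}\label{lem:identity}
For all $m\geq1$ we have $\theta_m=p^{n^2}\vol(U_m)^{-1}\Delta_p$.
\end{lemma}

\begin{proof}
Unitary characters are Zariski dense among unramified characters. So it suffices to compare the eigenvalues of the two sides on $\phi$, for all $\chi$ as above.

The induced representation has the invariant inner product
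\[
(f,f')=\int_Uf(w_0u)\overline{f'(w_0u)}\,du,
\]
which is a constant multiple of $\int_Kf\overline{f'}$. The restriction of $\phi$ to $Bw_0I=Bw_0U_0$ has norm $1$. The set $K\cap Bw_0I=Iw_0I$ consists of $p^{n^2}$ cosets of $I$. Hence $(\phi,\phi)=p^{-n^2}[K:I]$.

Next we compute $\av_m\phi$. The group $J=tI_1t^{-1}$ has Iwahori factorizations $J=U_1J^-=J^-U_1$, where $J^-\subset K$ is its lower triangular part. The character $\psi|_{U_1}$ extends to a character of $J$ which is trivial on $J^-$, by inflation along $J\cong I_1\to U(\F_p)$. Since $J^-$ fixes $\phi$, the function $f=\av_1\phi$ is an eigenvector of $J$ for this character.

We have $G=\bigcup_wBwJ$. If $w\neq w_0$, then $wx_j(p^{-1})w^{-1}\in U$ for some $j$. This gives
\[
f(w)=f(wx_j(p^{-1}))=\psi_0(p^{-1})f(w),
\]
so $f(w)=0$. Thus $f$ is supported on $Bw_0J=Bw_0U_1$, and $\av_m\phi=\av_mf$ is supported on $Bw_0U_m$. For $m\geq1$, the integral in \eqref{eq:CS} is unchanged when $\phi$ is replaced by $f$, so it is independent of $m$. Therefore
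\[
(\av_m\phi)(w_0u)=\vol(U_m)^{-1}c(\chi)\psi(u)\qquad(u\in U_m).
\]
Since $\phi$ is fixed by $K$ and $\av_m$ is an orthogonal projection, we obtain
\[
(\theta_m\phi,\phi)=[K:I]\,(\av_m\phi,\av_m\phi)=[K:I]\vol(U_m)^{-1}|c(\chi)|^2 .
\]
Divide by $(\phi,\phi)$, and note that $|c(\chi)|^2=\prod_{\alpha\in\Phi}(1-p^{-1}\chi(\alpha^\vee(p)))$ is the eigenvalue of $\Delta_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spherical}]
Let $v\in\Pi^K$. As $\Pi_\psi=0$, we have $\av_mv=0$ for some $m\geq1$. Then $\theta_mv=0$ by Lemma \ref{lem:theta}. By Lemma \ref{lem:identity}, the operators $\theta_m$ and $\Delta_p$ differ by a power of $p$, which is a unit in $\Lambda$.
\end{proof}

\section{Cohomology of Bruhat cells}\label{s:cells}

It remains to prove Proposition \ref{prop:divisor}. The mechanism is visible for $\GL_2$. There $Z$ is a point, with associated bundle $\cO(1)\oplus\cO$. The action of $U(\Q_p)=H^0(\cO)$ on the stalk extends to the connected group $H^0(\cO(1))$ of automorphisms of this bundle, so it is trivial. In general we find such a subquotient of rank two over each cell in $Z$.

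\subsection{Flagged bundles on the Fargues--Fontaine curve}

We need three facts about the curve. Let $\D=\{|x-1|<1\}$ be the open unit disc, a group under multiplication.
\begin{enumerate}
\item[(a)] Tensoring with $\cO$ identifies pro-\'etale $\Q_p$-local systems on $Y$ with vector bundles on $X_Y$ that are semistable of slope $0$ at all geometric points \cite[Corollary II.2.20]{FS}.
\item[(b)] If $Y$ is affinoid, then $H^1(X_Y,\cO(1))=0$ \cite[Proposition II.2.5]{FS}.
\item[(c)] Restriction along $\iota$ makes the sheaf $Y\mapsto H^0(X_Y,\cO(1))$ a torsor over $\A^1$ under $H^0(\cO)=\Q_p$. Up to a scaling of $\A^1$, its quotient by $\Z_p$ is the \'etale $\Q_p/\Z_p$-torsor $\log:\D\to\A^1$ \cite[Propositions II.2.2 and II.2.3]{FS}.
\end{enumerate}

The $U$-orbits on $\Fl$ are affine spaces $\Fl_\epsilon$, indexed by the sequences $\epsilon\in\{0,1\}^{2n}$ with $\epsilon_j+\epsilon_{2n+1-j}=1$. The cell $\Fl_\epsilon$ classifies the Lagrangians $L$ \emph{of type $\epsilon$}: the image of $L\cap V_j$ in $V_j/V_{j-1}$ is everything when $\epsilon_j=1$, and is zero when $\epsilon_j=0$. The open cell has type $(0,\dots,0,1,\dots,1)$. For any other type, the largest $k\leq n$ with $\epsilon_k=1$ satisfies
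\begin{equation}\label{eq:descent}
(\epsilon_k,\epsilon_{k+1})=(1,0).
\end{equation}

Let $\delta$ be a type or the zero sequence, and put $c=\delta_1+\delta_{2n}$. Let $\Bun_U^\delta$ be the v-stack classifying the following data on $X_Y$:
\begin{itemize}
\item a vector bundle $\cE$ of rank $2n$ with a perfect alternating pairing valued in $\cO(c)$;
\item a full flag of subbundles $\cE_j$ with $\cE_j^\perp=\cE_{2n-j}$;
\item isomorphisms $\cE_j/\cE_{j-1}\cong\cO(\delta_j)e_j$, under which the pairing on the associated graded bundle is the one given by $V$.
\end{itemize}
Successive extensions of $\cO$ are semistable of slope $0$, so (a) gives $\Bun_U^0=[*/U(\Q_p)]$.

For $L$ of type $\epsilon$, the flag $\cE_L\cap(V_j\otimes\cO(1))$ has graded pieces $\cO(\epsilon_j)e_j$. Thus $\beta$ factors, over the cell $\Fl_\epsilon$, as
\[
[\Fl_\epsilon/U(\Q_p)]\xrightarrow{\ f\ }\Bun_U^\epsilon\xrightarrow{\ h\ }\Bun_G .
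\]

\begin{lemma}\label{lem:fibre}
Let $Y$ be affinoid perfectoid and let $\cE\in\Bun_U^\epsilon(Y)$. Choose an identification $\iota^*\cE=V\otimes\cO_Y$ respecting pairings, flags and graded pieces. Then the fibre of $f$ over $\cE$ is $\cC=\Fl_{1-\epsilon}\times Y$. The map $\cC\to[*/U(\Q_p)]=\Bun_U^0$ sends a Lagrangian $L'\subset\iota^*\cE$ to its preimage $\cE'\subset\cE$, with the induced flag.
\end{lemma}

\begin{proof}
The identification exists by symplectic Gram--Schmidt over $\cO(Y)$. A point of $[\Fl_\epsilon/U(\Q_p)]$ is an object $\cE'$ of $\Bun_U^0$ with a Lagrangian $L\subset\iota^*\cE'(1)$ of type $\epsilon$. Taking the preimage of $L$ identifies such pairs with chains
\[
\cE'\subset\cE\subset\cE'(1),\qquad\cE'\in\Bun_U^0,\quad\cE\in\Bun_U^\epsilon,
\]
whose inclusions respect pairings and flags and induce $\cO\subset\cO(\epsilon_j)\subset\cO(1)$ on graded pieces. The inverse is given by $L=\cE/\cE'$, and $f$ sends a chain to $\cE$.

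Rewrite the chain as $\cE(-1)\subset\cE'\subset\cE$. For fixed $\cE$, it is equivalent to the Lagrangian $L'=\cE'/\cE(-1)\subset\iota^*\cE$. The condition on graded pieces says exactly that $L'$ has type $1-\epsilon$.
\end{proof}

In particular $\Fl_\epsilon\to\Bun_U^\epsilon$ is a v-cover whose fibres are diamonds, so $\Bun_U^\epsilon$ is a small v-stack.

\subsection{Vanishing of Whittaker coinvariants}

Fix a cell $\Fl_\epsilon\subset Z$, and let $k\leq n$ satisfy \eqref{eq:descent}. Let $a:[\Fl_\epsilon/U(\Q_p)]\to[*/U(\Q_p)]$ be the projection. Put $\cL_\psi=a^*\psi$, a $\Lambda$-local system of rank one.

\begin{lemma}\label{lem:pushforward}
We have $Rf_*\cL_\psi=0$.
\end{lemma}

\begin{proof}
The functor $Rf_*$ is obtained from the pushforward for the v-topology \cite[\S17]{Sch17}, and affinoid perfectoid spaces form a basis of that topology. So it suffices to show that $R\Gamma(\cC,\cL_\psi)=0$ for each fibre $\cC$ as in Lemma \ref{lem:fibre}.

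For $j\leq n$, push out the $U(\Q_p)$-torsor on $\cC$ along $u\mapsto u_{j,j+1}$. The result is the $\Q_p$-torsor $\cT_j$ of global sections of $\cE'_{j+1}/\cE'_{j-1}$ lifting $e_{j+1}$. Thus $\cL_\psi|_\cC=\bigotimes_{j=1}^n\cL_j$, where $\cL_j$ is associated with $\cT_j$ and $\psi_0$. Let
\[
L'_j\subset\iota^*(\cE_{j+1}/\cE_{j-1})
\]
be the image of $L'\cap\iota^*\cE_{j+1}$. Then $\cE'_{j+1}/\cE'_{j-1}$ is the preimage of $L'_j$ in $\cE_{j+1}/\cE_{j-1}$. So $\cT_j$ depends on $L'$ only through $L'_j$.

For $j=k$ we have an extension
\[
0\to\cO(1)e_k\to\cE_{k+1}/\cE_{k-1}\to\cO e_{k+1}\to0
\]
on $X_Y$. By (b), $e_{k+1}$ lifts to a global section $s$. As $L'$ has type $1-\epsilon$, the line $L'_k$ is spanned by $\iota^*s+ze_k$ for a unique function $z:\cC\to\A^1$. The lifts of $e_{k+1}$ are the sections $s+re_k$ with $r\in H^0(\cO(1))$. Such a lift lies in $\cE'_{k+1}/\cE'_{k-1}$ if and only if $\iota^*r=z$. Hence $\cT_k$ is the pullback along $z$ of the torsor in (c).

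Let $\mathbb G_a$ act on $\cC=\Fl_{1-\epsilon}\times Y$ through the root subgroup $x_k$. This action translates $z$. It leaves $L'_j$ unchanged for $j\leq n$ with $j\neq k$, because $x_k$ acts trivially on $V_{j+1}/V_{j-1}$. The action therefore gives an isomorphism
\[
\cC\cong\A^1\times\cC_0,\qquad\cC_0=\{z=0\},
\]
under which $z$ is the first projection and $\bigotimes_{j\neq k}\cL_j$ is the pullback of a local system $\cL_0$ on $\cC_0$.

By (c), $\cL_k$ is trivialized by the $\Q_p/\Z_p$-torsor $\log\times\mathrm{id}:\D\times\cC_0\to\A^1\times\cC_0$. Since $\ell\neq p$, closed discs over any base are acyclic for $\ell$-torsion coefficients. The same holds for their increasing union $\D$. Thus
\[
H^b(\D\times\cC_0,\cL_\psi)\cong H^b(\cC_0,\cL_0),
\]
and $\Q_p/\Z_p$ acts on this space through the non-trivial character $\psi_0^{\pm1}$. The cohomology of an abelian group with coefficients in a vector space vanishes if some element acts by a scalar other than $1$. The Hochschild--Serre spectral sequence now gives $R\Gamma(\cC,\cL_\psi)=0$.
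\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:divisor}]
The space $Z$ is proper and is stratified by finitely many cells. By excision and the exactness of $(-)_\psi$, it suffices to show that $H^i_c(\Fl_\epsilon,\beta^*A)_\psi=0$ for each cell $\Fl_\epsilon\subset Z$. Let $r$ be the dimension of this cell.

The map $a$ is representable and cohomologically smooth. The pullback of $Ra^!\F_\ell$ to $\Fl_\epsilon$ is $\F_\ell[2r]$, so $Ra^!\F_\ell[-2r]$ is given by a character $U(\Q_p)\to\F_\ell^\times$. This character is trivial because $U(\Q_p)$ is divisible. Hence $Ra^!\psi\cong\cL_\psi[2r]$.

By base change, $Ra_!\beta^*A$ is a complex of smooth representations of $U(\Q_p)$ with cohomology $H^*_c(\Fl_\epsilon,\beta^*A)$. The character $\psi$ is an injective smooth representation, because $\Hom_{U(\Q_p)}(\Pi,\psi)=\Hom_\Lambda(\Pi_\psi,\Lambda)$ is exact in $\Pi$. Using $\beta=h\circ f$ and adjunction twice, we find
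\begin{align*}
\Hom_\Lambda\bigl(H^i_c(\Fl_\epsilon,\beta^*A)_\psi,\Lambda\bigr)
&=\Hom\bigl(Ra_!\beta^*A,\psi[-i]\bigr)\\
&=\Hom\bigl(f^*h^*A,\cL_\psi[2r-i]\bigr)\\
&=\Hom\bigl(h^*A,Rf_*\cL_\psi[2r-i]\bigr).
\end{align*}
The last group is zero by Lemma \ref{lem:pushforward}. This proves the proposition, and with it Theorems \ref{thm:main} and \ref{thm:whittaker}.
\end{proof}

\end{document}
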